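# Gauss sums of any fixed order in subexponential time, and quartic Gauss sums in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gauss sum of order $n$ is easy to compute up to an $n$-th root of unity. Gauss determined this root for $n=2$, and Kummer asked for it when $n=3$. Already for $n=3$, the known classical methods need about $p^{1/2}$ operations for a prime modulus $p$. Assuming the extended Riemann hypothesis, we determine Gauss sums of every fixed order in time $\exp O(\sqrt{\log p\log\log p})$. By a different method we compute $(\frac{p-1}2)!\bmod p$ in polynomial time. This gives the sign of the quartic Gauss sum, and the class number $h(-p)$ modulo $4$, in polynomial time.

## 1. Introduction

For a primitive Dirichlet character $\chi$ of conductor $f$, put
$$g(\chi)=\sum_{t\bmod f}\chi(t)\zeta_f^{\,t},\qquad \zeta_f=e^{2\pi i/f}.$$
Suppose $\chi$ has fixed order $n$ and $f=p$ is prime. Then $g(\chi)^n\in\mathbb Z[\zeta_n]$ can be computed in polynomial time. The difficulty is to say which $n$-th root of this number $g(\chi)$ is.

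For $n=2$ this is the sign of the Gauss sum. Gurevich, Hadani and Howe [GHH] derive it, together with quadratic reciprocity, from the Weil representations modulo $p$, $q$ and $pq$. For $n=3$ it is Kummer's problem of 1846. See [BE] for the history.

### Previous results

* Matthews [Ma] proved formulas for $n=3$ and $n=4$. The cubic formula involves a product of $(p-1)/3$ elliptic division values. The quartic formula involves $(\frac{p-1}2)!\bmod p$.
* For $n=3$, and for general $n$, the fastest classical method I know uses the functional equation of a theta series. It takes time $p^{1/2+o(1)}$; see [Co, §6] and [BH, §3.4].
* Van Dam and Seroussi [DS] gave a polynomial-time *quantum* algorithm for estimating Gauss sums.
* Mordell [Mo] and Chowla [Ch] expressed $(\frac{p-1}2)!\bmod p$ through class numbers and units of quadratic fields. Class group algorithms therefore compute it, and the quartic Gauss sum, in subexponential time. I know of no earlier polynomial-time classical algorithm. For $p\equiv3\pmod 4$ the problem is equivalent to Lehmer's problem of determining $h(-p)\bmod 4$ [Wi].

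### New results

ERH denotes the Riemann hypothesis for Hecke $L$-functions. All algorithms are classical and probabilistic, and their output is always correct under ERH. A character is given by its conductor and a polynomial-time procedure for its values.

**Theorem 1.** *Assume ERH and fix $n$. Given a primitive character $\chi$ of order $n$ and conductor $f$, one can determine $g(\chi)$ exactly in expected time*
$$\exp\big(O_n(\sqrt{\log f\,\log\log f})\big).$$

Here "exactly" means that we output $g(\chi)^{2n}\in\mathbb Z[\zeta_{2n}]$ and specify which of its complex roots is $g(\chi)$. The same bound therefore holds for the root number of $L(s,\chi)$ and for the sums $\sum_x\zeta_p^{x^n}$.

**Theorem 2.** *Assume ERH. Given an odd prime $p$, one can compute the following in expected time $(\log p)^{O(1)}$:*

1. *$(\frac{p-1}2)!$ modulo $p$;*
2. *the class number $h(-p)$ modulo $4$, if $p\equiv3\pmod4$;*
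3. *the quartic Gauss sums modulo $p$, if $p\equiv 1\pmod 4$.*

The arithmetic statements behind these algorithms, Theorems 4.1 and 5.1, are unconditional. We do not obtain polynomial time for $n=3$, or a bound uniform in $n$.

### The methods

Class groups determine $L(0,\psi)$ only up to units, and a cyclotomic unit at best up to conjugacy. So they do not directly give the Gauss sum. Combined with a short Euler product, however, they give $L(1,\psi)$ to arbitrary precision (§3).

As in [GHH], we then compare the levels $p$, $q$ and $pq$, with $q$ now a small auxiliary prime. The values $L(1,\psi)$ for *even* $\psi$ turn the $n$ candidates for $g(\chi)$ into $n$ conjugates of a cyclotomic unit $u$ of level $pq$. The values for *odd* $\psi$ give the Fermat quotient of $u$ itself, with no Gauss sum involved. We prove that the Fermat quotient distinguishes $u$ from the other $n-1$ conjugates.

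For Theorem 2 we express $(\frac{p-1}2)!$ through one entry of the Frobenius matrix of a supersingular elliptic curve. We compute this entry by writing Frobenius in terms of endomorphisms of smooth degree.

## 2. Tools for Theorem 1

In §§2–4, $N$ is a fixed even integer divisible by the orders of all characters that occur. Implied constants may depend on $N$. Put
$$k=\mathbb Q(\zeta_N),\qquad R=\mathbb Z[\zeta_N,1/N].$$
The symbol $\mathcal L$ stands for any bound $\exp O(\sqrt{\log f\log\log f})$, where $f$ bounds the conductors. We use three terms.

* *Fast* means in expected time $\mathcal L$.
* A complex number is *accessible* if, for every $b$, it can be computed to within $2^{-b}$ in expected time $\mathcal L\,b^{O(1)}$.
* The *size* of an element of $k$ is the bit length of its coordinates in a fixed basis.

We write $\sigma_t$ for the automorphism raising roots of unity to the $t$-th power, and $K_\psi$ for the cyclic field cut out by $\psi$. Integers with $O(\log f)$ bits can be factored fast [LP]. We quote four further results.

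**(A) Consequences of ERH.** For a nontrivial $\psi$ modulo $f$,
$$\log L(1,\psi)=\sum_{2\le t\le x}\frac{\Lambda(t)\psi(t)}{t\log t}+O\big(x^{-1/2}\log^2(fx)\big).$$
Hence $|L(1,\psi)|\ge(\log f)^{-O(1)}$, and $L(1,\psi)$ can be computed fast with relative error $1/\mathcal L$. Also, in a Galois field of bounded degree and discriminant $D$, each Frobenius class contains $\gg x/\log x$ primes up to $x$ once $x\gg(\log|D|)^3$ [LO].

**(B) Class groups and units** (de Boer, Pellet-Mary and Wesolowski [BPW]). Assume ERH. Let $K$ have bounded degree and discriminant $D$, and let $S$ be a finite set of primes of $K$. A basis of the $S$-units modulo torsion can be computed in expected time polynomial in the input length and in $\exp\sqrt{\log|D|\log\log|D|}$. Elements are returned as unexpanded power products.

The primes of norm at most $12\log^2|D|$ generate the class group [Bac]. So when $|D|\le f^{O(1)}$, we obtain fast both $\mathrm{Cl}(K)$ with its Galois action and fundamental units $\varepsilon_1,\dots,\varepsilon_r$. The logarithms of the absolute values of their conjugates are accessible and bounded by $\exp\mathcal L$. Regulators are bounded below by an absolute constant, so Cramer's rule and rounding give the following.

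> $(*)$ Suppose the logarithms of the absolute values of the conjugates of a unit are accessible and bounded by $\exp\mathcal L$. Then its exponents with respect to the $\varepsilon_i$ can be found fast. The bound alone implies that these exponents have at most $\mathcal L$ bits.

In particular, the Galois action on units modulo torsion can be found fast.

**(C) The theorems of Mazur and Wiles** ([MW]; for even characters see also [Ru, §3.2]). Let $\psi$ be primitive of conductor $f>N+1$. Let $\sigma$ generate $\mathrm{Gal}(K_\psi/\mathbb Q)$. For a Galois module $M$, put $M^\psi=M\otimes_{\mathbb Z[\sigma],\psi}R$. For a finite $R$-module $M$, put $[M]=\prod_{\mathfrak r}\mathfrak r^{\operatorname{length}M_{\mathfrak r}}$.

* If $\psi$ is odd, then $[\mathrm{Cl}(K_\psi)^\psi]=L(0,\bar\psi)R$.
* If $\psi$ is even, then $[\mathrm{Cl}(K_\psi)^\psi]=[U^\psi/Rc]$. Here $U$ is the unit group of $K_\psi$ and $c=\mathrm N_{\mathbb Q(\zeta_f)/K_\psi}(1-\zeta_f)^{\sigma-1}$.

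Inverting $N$ removes the prime $2$ and the primes dividing the degree. The condition on $f$ excludes Teichmüller characters.

**(D) Baker's inequality** [BW]. Fix nonzero algebraic numbers $\gamma_i$. There is an effective constant $c_0$ such that $\prod\gamma_i^{b_i}\ne1$ implies $|\prod\gamma_i^{b_i}-1|\ge B^{-c_0}$, for all $B\ge2$ and integers $|b_i|\le B$.

We also use a standard fact about a *fixed* number field. Lattice reduction writes any ideal, in polynomial time, as an element times an ideal from a fixed finite list. So one can find generators of principal ideals in polynomial time, even subject to fixed congruence conditions.

**Lemma 2.1** (known; compare [BK]). *Jacobi sums of characters of bounded order modulo $p$ are computable in polynomial time. For primitive $\psi$, the number $g(\psi)^N\in k$ is computable fast.*

*Proof.* A character $\chi$ of order $n$ modulo $p$ is the power residue symbol $\chi_{\mathfrak p}$ at $\mathfrak p=(p,\zeta_n-t^{(p-1)/n})$, where $\chi(t)=\zeta_n$. Extend $\mathfrak p\mapsto-J(\chi_{\mathfrak p}^a,\chi_{\mathfrak p}^b)$ multiplicatively to ideals prime to $n$.

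Weil [We] proved that this function has the value $\alpha^\Theta$ on $(\alpha)$ whenever $\alpha\equiv1\pmod{n^2}$. Here $\Theta$ is an explicit group ring element depending only on $n,a,b$. So it suffices to tabulate the function on representatives of the ray classes modulo $n^2$, and to reduce $\mathfrak p$ to one of them.

Next, $g(\chi)^n=\chi(-1)\,p\prod_{j=1}^{n-2}J(\chi,\chi^j)$. For coprime conductors $f_1,f_2$ we have
$$g(\psi_1\psi_2)=\psi_1(f_2)\psi_2(f_1)\,g(\psi_1)g(\psi_2).\tag{2.1}$$
Factor $f$. The components of $\psi$ at primes dividing $N$ have bounded conductor, and all other components have prime conductor. ∎

**Lemma 2.2.** *Under ERH one can construct fast the field $K_\psi$, its ring of integers, and an integer $t$ for each automorphism such that the automorphism equals $\sigma_t$.*

*Proof.* For $t\equiv1\pmod N$ prime to $f$, we have $\sigma_tg(\psi)=\bar\psi(t)g(\psi)$. So $kK_\psi$ is obtained from $k$ by adjoining any $N$-th root of $g(\psi)^N$. This gives a defining polynomial of bounded degree with $O(\log f)$ bits. Factoring its discriminant gives the ring of integers.

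By (A), every automorphism is the Frobenius $\sigma_t$ of a prime $t\le(\log f)^{O(1)}$. We identify these by the congruence $\sigma_tx\equiv x^t\pmod t$. Finally, take the fixed field of $\ker\psi$. ∎

Any complex embedding identifies the constructed field with $K_\psi\subset\mathbb C$. Since the field is abelian, this identification respects the $\sigma_t$.

## 3. Computing $L(1,\psi)$ to arbitrary precision

**Lemma 3.1.** *There is a constant $c_1$ with the following property. Let $\alpha\in k^\times$ have size at most $B$. Suppose we are given $B$, generators of $\alpha R$ of total size at most $B$, and the complex number $\alpha$ with relative error at most $B^{-c_1}$. Then $\alpha$ can be found in time $B^{O(1)}$.*

*Proof.* Find a generator $\beta$ of $\alpha R$ of size $B^{O(1)}$. Then $\alpha/\beta$ lies in the fixed finitely generated group $R^\times$ and has logarithmic height $B^{O(1)}$. By the $S$-unit theorem, its exponents with respect to fixed generators have absolute value at most $B^{O(1)}$.

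This leaves $B^{O(1)}$ candidates for $\alpha$. By (D), the ratio of two distinct candidates differs from $1$ by at least $B^{-O(1)}$. So for large $c_1$ exactly one candidate matches the approximation. ∎

**Proposition 3.2.** *Under ERH, $L(1,\psi)$ is accessible for every nontrivial primitive $\psi$ of order dividing $N$.*

*Proof.* We may assume $f>N+1$. We first establish a factorization
$$g(\bar\psi)L(1,\psi)=\alpha\,\Omega\tag{3.1}$$
with three properties:

* $\alpha\in k^\times$ has size at most $\mathcal L$;
* the ideal $\alpha R$ can be computed fast;
* $\Omega$ is accessible and $|\Omega|\ge\exp(-\mathcal L)$.

The ideal $[\mathrm{Cl}(K_\psi)^\psi]$ can be computed fast. Indeed, we apply (B), factor the class number, which is $f^{O(1)}$, and find the length at each prime by Smith normal form.

*Odd $\psi$.* Take $\alpha=L(0,\bar\psi)=-f^{-1}\sum_{t=1}^f t\,\bar\psi(t)$ and $\Omega=\pi i$. Then (3.1) is the functional equation. The size of $\alpha$ is $O(\log f)$, and (C) gives $\alpha R$.

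*Even $\psi$.* For a unit $x$, put $\lambda(x)=\sum_\tau\bar\psi(\tau)\log|\tau x|$, summing over the Galois group. This induces an $R$-linear map $U^\psi\to\mathbb C$. Dirichlet's formula [Wa, Theorem 4.9] gives
$$\lambda(c)=(1-\psi(\sigma))\,g(\bar\psi)L(1,\psi).$$

The module $U^\psi$ is torsion-free of rank one. Using the Galois action on units, linear algebra over $k$ finds a fundamental unit, say $\varepsilon_1$, with nonzero image in $U^\psi$. It also finds $a_i\in k$ with $\varepsilon_i=a_i\varepsilon_1$ in $U^\psi\otimes k$.

Define $\alpha$ by $c=\alpha\varepsilon_1$ in this space, and put $\Omega=\lambda(\varepsilon_1)/(1-\psi(\sigma))$. Then (3.1) holds and $\Omega$ is accessible. By (C),
$$\alpha R=[\mathrm{Cl}(K_\psi)^\psi]\cdot\sum_i a_iR.$$

We have $|\log|\tau c||\le f^{O(1)}$. By $(*)$, $c=\pm\prod\varepsilon_i^{x_i}$ with exponents of at most $\mathcal L$ bits. So $\alpha=\sum x_ia_i$ has size at most $\mathcal L$. The lower bound for $|\Omega|$ now follows from (3.1) and (A).

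*Conclusion in both cases.* Let $g'$ be any complex $N$-th root of $g(\bar\psi)^N$. It is accessible by Lemma 2.1. The number
$$\alpha'=g'L(1,\psi)/\Omega$$
is $\alpha$ times an $N$-th root of unity. So it lies in $k$, has size at most $\mathcal L$, and generates the known ideal $\alpha R$. By (A), we can approximate it fast to the precision that Lemma 3.1 requires. That lemma gives $\alpha'$ exactly. Hence $L(1,\psi)=\alpha'\Omega/g'$ is accessible. ∎

## 4. The levels $p$, $q$ and $pq$

Let $n\ge3$ be a power of a prime $\ell$, and let $\chi$ have order $n$ modulo a prime $p$. Let $q\ne p$ be a prime such that
$$q\equiv1\pmod\ell,\qquad q\not\equiv1\pmod{\ell^2},\qquad p\text{ is not an $\ell$-th power modulo }q.\tag{4.1}$$
Let $K'\subset\mathbb Q(\zeta_q)$ be the subfield of degree $\ell$. Put
$$F=K_\chi K',\qquad G=\mathrm{Gal}(F/K')\cong\mathbb Z/n,\qquad\zeta=\zeta_{pq}.$$

For $x\in\mathbb Q(\zeta)$ prime to $\ell$, define the *Fermat quotient*
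$$Q(x)=\frac1\ell\Big(\frac{x^\ell}{\sigma_\ell x}-1\Big)\in\mathbb Z[\zeta]/\ell.$$
It satisfies $Q(xy)=Q(x)+Q(y)$ and commutes with the Galois action. Finally, put
$$u=\mathrm N_{\mathbb Q(\zeta)/F}(1-\zeta),\qquad
r(X)=\frac1\ell\Big(\frac{(1-X)^\ell}{1-X^\ell}-1\Big),\qquad
\xi=\mathrm{Tr}_{\mathbb Q(\zeta)/F}\,r(\zeta).$$
Then $u$ is a unit and $\xi$ is an algebraic integer.

**Theorem 4.1** (unconditional). *We have $Q(u)\equiv\xi\pmod\ell$. Conversely, let $\tau\in G$ and let $w\in F$ be a root of unity. If $Q(w\cdot\tau u)\equiv\xi\pmod\ell$, then $\tau=1$.*

*Proof.* All congruences are modulo $\ell$. The first assertion follows from $Q(1-\zeta)\equiv r(\zeta)$ by taking traces.

We claim that
$$\mathrm{Tr}_{F/K'}\,\xi\not\equiv0.\tag{4.2}$$
Let $v=\mathrm N_{\mathbb Q(\zeta_q)/K'}(1-\zeta_q)$. The norm relation for cyclotomic units gives $\mathrm N_{F/K'}u=v/\sigma_p^{-1}v$. Hence
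$$\mathrm{Tr}_{F/K'}\,\xi\equiv(1-\sigma_p^{-1})Q(v).$$
By (4.1), $\sigma_p$ generates $\mathrm{Gal}(K'/\mathbb Q)$. If (4.2) failed, $Q(v)$ would be Galois invariant, and the sum of its $\ell$ conjugates would vanish. But that sum is
$$Q(\mathrm N_{K'/\mathbb Q}v)=Q(q)=(q^{\ell-1}-1)/\ell,$$
which is nonzero by (4.1). This proves (4.2).

It follows that no $\tau\ne1$ in $G$ fixes $\xi$ modulo $\ell$. Otherwise each term of the trace in (4.2) would occur with multiplicity divisible by $\ell$.

Now suppose $Q(w)+\tau\xi\equiv\xi$. We have $w=\pm\zeta^j$. So $Q(w)\equiv0$, unless $\ell=2$ and $Q(w)\equiv1$. If $Q(w)\equiv0$, then $\tau=1$.

In the remaining case $\tau\xi\equiv\xi+1\pmod 2$. Then $\tau^2$ fixes $\xi$ modulo $2$, so $\tau$ has order $2$. Summing $\xi+\tau\xi\equiv1$ over $G/\langle\tau\rangle$ gives $\mathrm{Tr}_{F/K'}\xi\equiv n/2\equiv0$, since $4\mid n$. This contradicts (4.2). ∎

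The first assertion is an elementary form of the classical congruence between $\ell$-adic $L$-values at $s=1$ and $s=0$. The prime $q$ is what makes the converse hold for every $p$.

**Lemma 4.2.** *Assume ERH and $q\le(\log p)^{O(1)}$. Then $\xi\in F\subset\mathbb C$ can be computed exactly and fast.*

*Proof.* Let $H\subset(\mathbb Z/pq)^\times$ be the subgroup fixing $F$, and put $M=\ell pq$. Let $H'\subset(\mathbb Z/M)^\times$ consist of the classes that are $1$ modulo $\ell$ and lie in $H$ modulo $pq$. Its index is $I=n\ell(\ell-1)$.

We use two classical identities. First, $(1-\zeta_M^x)^{-1}=\frac12+\frac i2\cot\frac{\pi x}M$. Second, for a character $\psi$ modulo $M$, the sum $\sum_{x\in(\mathbb Z/M)^\times}\psi(x)\cot\frac{\pi x}M$ equals $\frac{2M}\pi L(1,\psi)$ if $\psi$ is odd, and $0$ if $\psi$ is even. They give
$$Y(b):=\sum_{x\in bH'}\frac1{1-\zeta_M^x}=\frac{|H|}2+\frac{iM}{\pi I}\sum_{\psi\text{ odd},\ \psi(H')=1}\bar\psi(b)L(1,\psi).$$
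These $L$-values differ from primitive ones by known Euler factors. So $Y(b)$ is accessible by Proposition 3.2.

The partial fraction expansion of $r$ is
$$r(X)=r(\infty)+\frac1{\ell^2}\sum_{j=1}^{\ell-1}\frac{(1-\zeta_\ell^{-j})^\ell}{1-\zeta_\ell^jX}.$$
Therefore
$$\sigma_t\xi=|H|\,r(\infty)+\frac1{\ell^2}\sum_{j=1}^{\ell-1}(1-\zeta_\ell^{-j})^\ell\,Y(jpq+t\ell).$$
So each $\sigma_t\xi$ is accessible. Construct $F$ by Lemma 2.2, solve for the coordinates of $\xi$ in an integral basis, and round. ∎

### Proof of Theorem 1

By (2.1) we may assume that $f=p$ is prime. Write $\chi$ as a product of characters of pairwise coprime prime power orders. By Lemma 2.1 and the identity $g(\chi_1\chi_2)=g(\chi_1)g(\chi_2)/J(\chi_1,\chi_2)$, we may assume that $n$ is a power of a prime $\ell$. The case $n=2$ is Gauss's theorem, so let $n\ge3$. Take $N=2n(\ell-1)$.

**Step 1: find $q$.** The fields $\mathbb Q(\zeta_{\ell^2})$ and $\mathbb Q(\zeta_\ell,p^{1/\ell})$ are cyclic of degree $\ell$ over $\mathbb Q(\zeta_\ell)$. They are distinct, since only the second ramifies at $p$. Condition (4.1) says that the Frobenius of $q$ is trivial on $\mathbb Q(\zeta_\ell)$ and nontrivial on both fields. By (A), a direct search finds such a prime $q\le(\log p)^{O(1)}$.

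**Step 2.** Compute $F$, its fundamental units, and $\xi$, using Lemma 2.2, (B) and Lemma 4.2.

**Step 3: turn each candidate into a unit.** Let $\gamma$ be one of the $n$ complex $n$-th roots of $g(\chi)^n$. Then $\gamma=\bar\chi(\tau)g(\chi)$ for a unique, unknown $\tau\in G$. Put
$$\gamma_1=\gamma,\qquad \gamma_{j+1}=\gamma\gamma_j/J(\chi,\chi^j)\quad(1\le j\le n-2).$$
These numbers are accessible, and $\gamma_j=\bar\chi^j(\tau)g(\chi^j)$.

For a character $\psi$ of $\mathrm{Gal}(F/\mathbb Q)$, put $\lambda_\psi(x)=\sum_{\sigma}\bar\psi(\sigma)\log|\sigma x|$. This vanishes on units if $\psi$ is odd or trivial. Otherwise, regard $\psi$ as primitive. Dirichlet's formula and the norm relations give
$$\lambda_\psi(u)=-(1-\bar\psi(p))(1-\bar\psi(q))\,g(\bar\psi)L(1,\psi).\tag{4.3}$$

Write $\bar\psi=\chi^j\varphi$, where $0\le j<n$ and $\varphi$ is a character of $K'$. The sum $g(\varphi)$ has at most $q$ terms and is computed directly. If $j\neq0$, expand $g(\bar\psi)$ in (4.3) by (2.1), and replace $g(\chi^j)$ by $\gamma_j$. If $j=0$, leave (4.3) unchanged.

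In both cases the resulting number is accessible by Proposition 3.2, and it equals
$$\psi(\tau)\lambda_\psi(u)=\lambda_\psi(\tau u).$$
By Fourier inversion, every $\log|\sigma\tau u|$ is accessible. By $(*)$, we obtain fast a unit $u_\gamma$ equal to $\tau u$ up to a root of unity.

**Step 4: test.** Compute $u_\gamma$ modulo $\ell^2$ from its power product. To do so, work at each prime above $\ell$, all of which are unramified. Remove the power of $\ell$ from each factor and use modular exponentiation. This gives $Q(u_\gamma)$.

Test whether $Q(wu_\gamma)\equiv\xi\pmod\ell$ for some root of unity $w\in F$. By Theorem 4.1, this holds exactly when $\tau=1$, that is, when $\gamma=g(\chi)$.

Every step is fast, and there are $n$ candidates. ∎

## 5. A formula for $(\frac{p-1}2)!$

The rest of the paper is independent of §§3–4, and we reuse their letters. Let $p\ge5$ and $m=(p-1)/2$. Put
$$P(x)=4x^3-g_2x-g_3,\qquad \Delta=g_2^3-27g_3^2.$$
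Let $A$ and $C$ be the coefficients of $x^{p-1}$ and $x^{p-2}$ in $P(x)^m$. In characteristic $p$, the elliptic curve $y^2=P(x)$ is supersingular exactly when $A=0$.

**Theorem 5.1** (unconditional). *If $y^2=P(x)$ is supersingular in characteristic $p$, then*
$$m!\,(-C)^m=-\Big(\frac2p\Big)\Delta^{(p^2-1)/24}.$$

The square of this identity is a congruence of Andrew Baker [Ba]. The sign lost in squaring is the information we need.

*Proof.* Work in the graded ring $\mathbb F_p[g_2,g_3]$, with weights $4$ and $6$. We use the following standard facts [Ka, SD].

* The $q$-expansion map $g_2\mapsto E_4/12$, $g_3\mapsto-E_6/216$ is injective in each weight.
* The Hasse invariant $A$ has weight $p-1$ and expansion $1$.
* Let $\theta=q\,d/dq$. If $h$ has weight $\kappa$, then $\partial h=\theta h-\kappa E_2h/12$ is a form of weight $\kappa+2$.

The form $C$ has weight $p+1$. We claim that its expansion is $E_2/12$. The polynomial $(Ax-C)P^m$ has degree less than $2p-1$ and no term $x^{p-1}$. So it is a derivative $S'(x)$, and
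$$(Ax-C)\frac{dx}y=d\Big(\frac{S(x)}{y^p}\Big).$$
On the Tate curve with parameter $z$, we have $dx/y=dz/z$ and
$$x=\frac{E_2}{12}+\sum_{j\in\mathbb Z}\frac{q^jz}{(1-q^jz)^2}.$$
On the annulus $|q|^{1/2}<|z|<1$, the function $y$ has no zeros or poles. There the Laurent series of $x$ has constant term $E_2/12$. An exact form has no term $dz/z$, so the claim follows.

Let $\eta=q^{1/24}\prod_{j\ge1}(1-q^j)$, so that $\theta\eta=(E_2/24)\eta$. By induction, $\theta^j\eta=\Phi_j\eta$, where $\Phi_j$ is the form of weight $j(p+1)$ defined by
$$\Phi_0=1,\qquad\Phi_{j+1}=A\,\partial\Phi_j+(j+\tfrac12)\,C\,\Phi_j.$$
Since $j+\frac12=j-m$ in $\mathbb F_p$, we get
$$\Phi_m\equiv m!\,(-C)^m\pmod A.\tag{5.1}$$

On the other hand, Euler's identity reads $\eta=\sum_{s\ge1}(\frac{12}s)q^{s^2/24}$. In $\mathbb F_p$, the number $(s^2/24)^m$ is $(\frac{24}p)$ if $p\nmid s$, and $0$ otherwise. Hence
$$\theta^m\eta=\Big(\frac{24}p\Big)\Big(\eta(q)-\Big(\frac{12}p\Big)\eta(q^{p^2})\Big)=\Big(\frac{24}p\Big)\eta-\Big(\frac2p\Big)\eta^{p^2}.$$
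Comparing expansions in weight $(p^2-1)/2$ gives
$$\Phi_m=\Big(\frac{24}p\Big)A^{(p+1)/2}-\Big(\frac2p\Big)\Delta^{(p^2-1)/24}.$$
Set $A=0$ and apply (5.1). ∎

## 6. Proof of Theorem 2

We may assume that $p$ is large. By Theorem 5.1, for part 1 it suffices to compute $C$ for one supersingular curve over $\mathbb F_p$. The method is related in spirit to Robert's use of smooth isogenies to compute the action of Verschiebung [Ro].

Call an integer *powersmooth* if its prime power factors are at most $(\log p)^{O(1)}$. Under ERH, the following can be done in expected polynomial time. Items (i) and (iii) are recalled in [Wes, §2]. Item (ii) is Wesolowski's rigorous version [Wes, §6] of the algorithm of [KLPT].

**(i)** Construct a supersingular curve $E:y^2=P(x)$ over $\mathbb F_p$ and an endomorphism $\iota$ with
$$\iota^2=-d,\qquad\pi^2=-p,\qquad\iota\pi=-\pi\iota.$$
Here $\pi$ is Frobenius, and $d=O(\log^2p)$ is $1$ or a prime. The prime $p$ is inert in $\mathbb Q(\iota)$. The ring $\mathcal O=\mathrm{End}(E_{\overline{\mathbb F}_p})$ is an explicit maximal order with $4d\,\mathcal O\subset\mathbb Z\langle\iota,\pi\rangle$.

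**(ii)** Given a maximal order $\mathcal O'\subset\mathcal O\otimes\mathbb Q$, find a left ideal $J\subset\mathcal O$ of powersmooth reduced norm whose right order is isomorphic to $\mathcal O'$.

**(iii)** Convert a left ideal of $\mathcal O$ of powersmooth norm into the corresponding chain of isogenies of prime degree.

**Lemma 6.1.** *In expected polynomial time one can find $\alpha\in\mathcal O\setminus\mathbb Q(\iota)$ of powersmooth degree. One can also write $\alpha$, over $\mathbb F_{p^2}$, as a chain of isogenies of prime degree followed by an isomorphism.*

*Proof.* By (A), we can find a prime $d'\ne d$ with $d'\equiv3\pmod4$, $(\frac{-d'}p)=-1$ and $d'\le(\log p)^{O(1)}$. The quaternion algebras $(-d,-p)$ and $(-d',-p)$ both ramify exactly at $p$ and $\infty$. So $a^2+pb^2=d'/d$ has a rational solution. The coefficients are factored, so a solution can be found in polynomial time [CR]. The element $\beta=\iota(a+b\pi)$ satisfies $\beta^2=-d'$.

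The right order $\mathcal O'$ of the lattice $\mathcal O+\mathcal O\beta$ is maximal and contains $\beta$. Apply (ii) to get an ideal $J$ of norm $T$. Its right order contains some $\beta'$ with $\beta'^2=-d'$. We find $\beta'$ by enumerating the polynomially many elements of norm at most $d'$.

Since $T\in J$, the element $\alpha=T\beta'$ lies in $J\subset\mathcal O$. It has degree $T^2d'$. It generates $\mathbb Q(\sqrt{-d'})$, so it is not in $\mathbb Q(\iota)$. Divide $\alpha$ by the largest integer dividing it in $\mathcal O$.

Applying (iii) to $\mathcal O\alpha$ gives a chain with the same kernel as $\alpha$. It is defined over $\mathbb F_{p^2}$ because $\pi^2$ is a scalar. The final isomorphism is determined by the action of $\alpha$ on $dx/y$. That action is known from the coordinates of $\alpha$ in the basis $1,\iota,\pi,\iota\pi$. ∎

Let $W$ be the ring of Witt vectors of $\mathbb F_{p^2}$, and lift $g_2,g_3$ to $\mathbb Z_p$. The crystalline cohomology $\mathcal H=H^1_{\rm cris}(E/W)$ is the de Rham cohomology of this lift. It has the basis $\omega_0=dx/y$, $\omega_1=x\,dx/y$. Pullback of endomorphisms is additive and reverses products.

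**Lemma 6.2.** *Let $\gamma\in\mathcal O$ be given as a chain of isogenies of prime degrees at most $D<p$, followed by an isomorphism. Let $s<p/4$. Then the matrix of $\gamma^*$ on $\mathcal H/p^s\mathcal H$ is computable in time polynomial in $\log p$, $s$, $D$ and the length of the chain.*

*Proof.* The kernels are étale, so Hensel's lemma and Vélu's formulas lift the chain step by step. A lifted step $\phi$ with kernel $Z$ satisfies
$$\phi^*\omega_0=\omega_0,\qquad x(\phi(X))=x(X)+\sum_{0\ne X'\in Z}\big(x(X+X')-x(X')\big).$$
Translations act trivially on cohomology. Therefore
$$\phi^*\omega_1=|Z|\,\omega_1-\Big(\sum_{0\ne X'\in Z}x(X')\Big)\omega_0.\tag{6.1}$$

The final isomorphism is a scaling of $x$ and $y$, and we lift the scalar. The lifted chain then ends at a second lift $y_1^2=P(x)+pP_1(x)$ of $E$, with $\deg P_1\le1$.

It remains to identify the cohomology of the two lifts. We use Monsky–Washnitzer cohomology, as in [Ke]. The canonical identification is induced by the lift $x\mapsto x$, $y_1\mapsto y(1+pP_1/y^2)^{1/2}$ of the identity map. It sends
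$$\frac{x^i\,dx}{y_1}\longmapsto\sum_{j\ge0}\binom{-1/2}{j}\frac{(pP_1)^j\,x^i\,dx}{y^{2j+1}}\qquad(i=0,1).$$
Each term is reduced to the basis $\omega_0,\omega_1$ by the relations
$$(S_1P+S_2P')\frac{dx}{y^{2j+1}}\sim\Big(S_1+\frac{2S_2'}{2j-1}\Big)\frac{dx}{y^{2j-1}},\qquad d(x^ay)\sim0.$$

By [Ke, Lemma 2], the reduced $j$-th term has valuation at least $j-\lfloor\log_p(2j+1)\rfloor$. Since $s<p/4$, the terms with $j\ge s$ vanish modulo $p^s$. The terms with $j<s$ are reduced using only divisions by units. So the whole computation can be carried out in $W/p^s$. ∎

**Proof of part 1.** Write the element of Lemma 6.1 as $\alpha=z+w\pi$, with $z,w\in\mathbb Z_{(p)}[\iota]$ and $w\ne0$. Since $p$ is inert, $w=p^ew_0$ with $w_0$ a unit of $\mathbb Z_{(p)}[\iota]$. From $\deg\alpha=\mathrm Nz+p\,\mathrm Nw$ we get $e\le(\log p)^{O(1)}$.

Lemma 6.2 computes $\alpha^*$ and $\iota^*$ modulo $p^{e+1}$ in polynomial time. The identity
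$$p^e\pi=w_0^{-1}(\alpha-z)$$
then gives $\pi^*$ modulo $p$.

On $H^1_{\rm dR}(E/\mathbb F_p)$, Verschiebung acts as the Cartier operator [O]. This operator sends $\omega_1=xP^m\,dx/y^p$ to $C\omega_0$. Verschiebung equals $-\pi$, because $\pi^2=-p$. Hence
$$\pi^*\omega_1\equiv-C\,\omega_0\pmod p.$$
So we have computed $C$. By Theorem 5.1, $C\neq0$, and that theorem gives $m!\bmod p$.

*Example.* Take $p=7$ and $P=4x^3-4x$. The endomorphism $\alpha=(1+\pi)/2$ has degree $2$, and its kernel is generated by $(-1,0)$. Formula (6.1) and the final scaling give $\alpha^*\omega_1=4\omega_1+2\omega_0$. So $\pi^*\omega_1=4\omega_0$ and $C=3$. This is indeed the coefficient of $x^5$ in $P^3$. Theorem 5.1 then gives $3!\equiv-1\pmod 7$.

**Proof of part 2.** For $p\equiv3\pmod 4$ and $p>3$, Mordell [Mo] proved $m!\equiv(-1)^{(h(-p)+1)/2}\pmod p$. Apply part 1.

**Proof of part 3.** Find $\varpi=a+bi$ of norm $p$ with $\varpi\equiv1\pmod{(1+i)^3}$ and $b>0$. Let $\chi$ be the quartic residue symbol modulo $\varpi$. Define $\delta\in\{\pm i\}$ by $\delta\equiv m!\pmod\varpi$. Matthews's theorem ([Ma, II]; see also [BE]) can be written as
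$$g(\chi)=-\delta\,\chi(2i)\Big(\frac{2b}{|a|}\Big)\sqrt{(-1)^{(p-1)/4}\,\varpi\sqrt p},$$
where the outer square root has positive real part. Part 1 gives $\delta$, and all the other factors are computable in polynomial time. The other quartic character satisfies $g(\bar\chi)=\chi(-1)\overline{g(\chi)}$. ∎

## References

[Bac] E. Bach, Explicit bounds for primality testing and related problems, *Math. Comp.* 55 (1990).

[Ba] Andrew Baker, A supersingular congruence for modular forms, *Acta Arith.* 86 (1998).

[BW] Alan Baker, G. Wüstholz, Logarithmic forms and group varieties, *J. reine angew. Math.* 442 (1993).

[BE] B. Berndt, R. Evans, The determination of Gauss sums, *Bull. AMS* 5 (1981).

[BPW] K. de Boer, A. Pellet-Mary, B. Wesolowski, Rigorous methods for computational number theory, arXiv:2512.01588.

[BH] R. Bröker, J. Hoffstein, Fourier coefficients of sextic theta series, arXiv:1312.0568.

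[BK] J. Buhler, N. Koblitz, Lattice basis reduction, Jacobi sums and hyperelliptic cryptosystems, *Bull. Austral. Math. Soc.* 58 (1998).

[Ch] S. Chowla, On the class number of real quadratic fields, *Proc. Nat. Acad. Sci. USA* 47 (1961).

[Co] H. Cohen, Computational number theory in relation with L-functions, arXiv:1809.10904.

[CR] J. Cremona, D. Rusin, Efficient solution of rational conics, *Math. Comp.* 72 (2003).

[DS] W. van Dam, G. Seroussi, Efficient quantum algorithms for estimating Gauss sums, arXiv:quant-ph/0207131.

[GHH] S. Gurevich, R. Hadani, R. Howe, Quadratic reciprocity and the sign of the Gauss sum via the finite Weil representation, arXiv (2008).

[Ka] N. Katz, $p$-adic properties of modular schemes and modular forms, Lecture Notes in Math. 350 (1973).

[Ke] K. Kedlaya, Counting points on hyperelliptic curves using Monsky–Washnitzer cohomology, *J. Ramanujan Math. Soc.* 16 (2001).

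[KLPT] D. Kohel, K. Lauter, C. Petit, J.-P. Tignol, On the quaternion $\ell$-isogeny path problem, arXiv:1406.0981.

[LO] J. Lagarias, A. Odlyzko, Effective versions of the Chebotarev density theorem, in *Algebraic Number Fields*, Academic Press, 1977.

[LP] H. W. Lenstra, C. Pomerance, A rigorous time bound for factoring integers, *J. AMS* 5 (1992).

[Ma] C. R. Matthews, Gauss sums and elliptic functions I, II, *Invent. Math.* 52 and 54 (1979).

[MW] B. Mazur, A. Wiles, Class fields of abelian extensions of $\mathbb Q$, *Invent. Math.* 76 (1984).

[Mo] L. J. Mordell, The congruence $((p-1)/2)!\equiv\pm1\pmod p$, *Amer. Math. Monthly* 68 (1961).

[O] T. Oda, The first de Rham cohomology group and Dieudonné modules, *Ann. Sci. ENS* 2 (1969).

[Ro] D. Robert, Some applications of higher dimensional isogenies to elliptic curves, IACR ePrint (2022).

[Ru] K. Rubin, *Euler Systems*, Princeton University Press, 2000.

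[SD] H. P. F. Swinnerton-Dyer, On $\ell$-adic representations and congruences for coefficients of modular forms, Lecture Notes in Math. 350 (1973).

[Wa] L. Washington, *Introduction to Cyclotomic Fields*, 2nd ed., Springer, 1997.

[We] A. Weil, Jacobi sums as "Grössencharaktere", *Trans. AMS* 73 (1952).

[Wes] B. Wesolowski, The supersingular isogeny path and endomorphism ring problems are equivalent, FOCS 2021; arXiv:2111.01481.

[Wi] K. S. Williams, The class number of $\mathbb Q(\sqrt{-p})$ modulo 4, for $p\equiv3\pmod4$ a prime, *Pacific J. Math.* 83 (1979).
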